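\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{variant}[theorem]{Variant}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
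\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\HH}{\mathrm H}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Hab}{\mathrm{HabSyn}}
\newcommand{\Cyc}{\mathrm{CycSyn}}
\newcommand{\qsyn}{q\mathrm{syn}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\logBK}{\log_{\mathrm{BK}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{\textbf{\large HIGHER CYCLOSYNTOMIC REGULATORS OF A NUMBER FIELD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-4em}

\begin{abstract}
We extend the cyclosyntomic regulator of Bouis--Gazda from the units of a number field to all its odd $K$-groups, and lift it to the Habiro ring. The construction is integral, apart from an explicit obstruction at small primes which we show to be unavoidable. On cyclotomic elements, the regulator is a $q$-polylogarithm with Eulerian numerators. We also prove that the regulator at a single integer $d$ detects the $p$-adic regulators at all the primes that are not inverted.
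\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Leopoldt's $p$-adic regulator is the first of a family of maps, introduced by Soul\'e \cite{Sou}, from the groups $K_{2n-1}$ of a number field to local Galois cohomology. Through the logarithm $\logBK$ of Bloch--Kato \cite{BK}, these maps produce $p$-adic numbers. On the cyclotomic elements of Beilinson, Deligne and Soul\'e, these numbers are values of $p$-adic polylogarithms \cite{Del,Gros}.

Bouis and Gazda \cite{BG} recently found a global $q$-deformation of the case $n=1$. Using the Habiro ring $\cH_R$ of Garoufalidis--Scholze--Wheeler--Zagier \cite{GSWZ} and its reduction $\cC_R$, they define a cyclosyntomic complex of weight one for each integer $d\ge2$. They construct a first Chern class with values in it, which refines the $p$-adic regulator when $d=p$, and they evaluate this class at $1-\zeta$. Their introduction predicts a theory of higher Chern classes linking higher $K$-groups to higher $q$-polylogarithms, and leaves its construction open.

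The purpose of this article is to construct that theory. Let $K$ be a number field, let $\Delta\ge1$ be a multiple of its discriminant, and set
\[
R:=\cO_K[\Delta^{-1}],\qquad M_n(R):=\HH^1_{\mathrm{mot}}(R,\Z(n))[\Delta^{-1}]\qquad(n\ge1).
\]
The motivic cohomology group is $R^\times$ for $n=1$. In general it receives a natural map from $K_{2n-1}(R)$ whose kernel and cokernel are finite $2$-groups \cite{Kol}.

\begin{definition}[See Section~\ref{ss:complexes}]
Let $d\ge2$ be prime to $\Delta$. The \emph{Habiro-syntomic} and \emph{cyclosyntomic complexes of weight $n$} are
\begin{align*}
R\Gamma_{\Hab}(R,\Z(n)^{(d)})&:=\big[\cH_R\xrightarrow{1-\Frob_d}\cH_R^{(d)}\{n\}\big],\\
R\Gamma_{\Cyc}(R,\Z(n)^{(d)})&:=\big[\cC_R\xrightarrow{1-\Frob_d}\cC_R^{(d)}\{n\}\big].
\end{align*}
\end{definition}

The terms of the second complex are the $n$th tensor powers of those of \cite{BG}. The first complex maps to the second. For $d=p$, the second has a \emph{$p$-adic realisation} in a $q$-syntomic complex, whose $\HH^1$ is a subgroup of $\HH^1(K\otimes\Q_p(\mu_{p^\infty}),\Z_p(n))$.

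\begin{theoremintro}[Higher Chern classes; see Theorem~\ref{t:chern} and Proposition~\ref{p:weightone}]\label{A}
For all $n\ge1$ and all $d\ge2$ prime to $\Delta$, there are a subgroup $M_n^{(d)}(R)\subseteq M_n(R)$ and natural maps
\[
M_n^{(d)}(R)[-1]\xrightarrow{\;c_n^{\Hab}\;}R\Gamma_{\Hab}(R,\Z(n)^{(d)})\longrightarrow R\Gamma_{\Cyc}(R,\Z(n)^{(d)}),
\]
with composite $c_n^{\Cyc}$, that have the following properties.
\begin{enumerate}
\item For $d=p$, the $p$-adic realisation of $c_n^{\Cyc}(\xi)$ is the $p$-adic regulator of $\xi$. Its leading coefficient at $q=1$ is $(1-p^{-n}\sigma)\logBK(\xi)$, where $\sigma$ is the Frobenius.
\item If $\Delta$ is even, then $c_1^{\Cyc}$ is the first Chern class of Bouis--Gazda.
\item One has $M_n^{(d)}(R)=M_n(R)$ if $n=1$, or if no prime $p\mid d$ satisfies $(p-1)\mid(n-1)$. In general, the quotient is killed by the integer $w_{n-1}$ defined below.
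\item For $d=p$, no class outside $M_n^{(p)}(R)$ has its $p$-adic regulator in $q$-syntomic cohomology. Such classes exist for $K=\Q$ whenever $p$ is odd, $n>1$ and $(p-1)\mid(n-1)$.
\end{enumerate}
\end{theoremintro}

Thus the domain is as large as it can be for $d=p$. If the denominator $w_{n-1}$ is allowed in the target, the regulator is defined on all of $M_n(R)$ (Variant~\ref{v:all}). The last assertion of (1) extends Kato's formula $\frac1p\log(u^p/\sigma u)$ for units \cite{Kato}. Our construction includes the prime $2$; the parity condition in (2) comes from the construction of \cite{BG} (Warning~\ref{w:two}). The lift to the Habiro ring is new even for $n=1$.

The classes for the various $d$ come from a single object, which has an intrinsic description. Let $\cP_K\supset\cH_R$ be the ring of all families of power series over $K$ at roots of unity of order prime to $\Delta$. Let $\cS_n(R)\subset\cP_K$ consist of the $f$ such that
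\[
(1-\Frob_d)f\in\cH_R^{(d)}\{n\}\ \text{ for all }d,\qquad a^nf(q^a)-f(q)\in\cH_{R[1/a]}\ \text{ for all }a\ge1.
\]
We call a local class \emph{admissible} if its restriction to the cyclotomic tower lies in $q$-syntomic cohomology.

\begin{theoremintro}[See Theorem~\ref{t:iso}]\label{B}
There is a natural isomorphism
\[
\cL_n:\prod_{p\nmid\Delta}\HH^1(K\otimes\Q_p,\Z_p(n))^{\mathrm{adm}}\xrightarrow{\ \cong\ }\cS_n(R)/\cH_R,
\]
and $c_n^{\Hab}=(1-\Frob_d)\circ\cL_n$ on everywhere admissible classes.
\end{theoremintro}

We next compute the regulator on cyclotomic elements. Define the Eulerian polynomials $P_n$ by $\sum_{j\ge0}j^{n-1}X^j=P_n(X)/(1-X)^n$, so that $P_1=1$, $P_2=X$ and $P_3=X+X^2$.

\begin{theoremintro}[Higher $q$-polylogarithms; see Theorem~\ref{t:polylog}]\label{C}
Let $\zeta\in R\setminus\{1\}$ be a root of unity whose order is invertible in $R$, and let $\{\zeta\}_n\in M_n(R)$ be the associated cyclotomic element. Then $\{\zeta\}_n\in M_n^{(d)}(R)$ for every $d$, and
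\[
c_n^{\Hab}(\{\zeta\}_n)=(-1)^n\Li_n^{(d)}([\zeta])_q,\qquad\text{where}\quad
\Li_n^{(d)}(T)_q:=\sum_{k\ge1,\ d\nmid k}\frac{P_n(q^k)}{[k]_q^n}\,T^k .
\]
\end{theoremintro}

The equality is exact, torsion included. Since $\{\zeta\}_1=1-\zeta$, its reduction for $n=1$ is the formula of \cite[Theorem~4.25]{BG}.

Our last result shows that the regulator at $d=p$ carries much more information than its $p$-adic realisation.

\begin{theoremintro}[The kernel; see Theorem~\ref{t:kernel} and Corollary~\ref{c:kernel}]\label{D}
Let $\xi\in M_n^{(d)}(R)$. Then $c_n^{\Cyc}(\xi)$ is torsion if and only if $\logBK(\xi)\in K\otimes\Q_\ell$ vanishes for \emph{every} prime $\ell\nmid\Delta$. In particular, $c_n^{\Cyc}$ has finite kernel, for all $d$ simultaneously, in each of the following cases:
\begin{enumerate}
\item $n=1$;
\item $n$ lies outside a finite set depending only on $R$;
\item $R=\Z$ and $n$ is arbitrary.
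\end{enumerate}
\end{theoremintro}

Case (3) includes the irregular primes $d=p$, where finiteness of the kernel of the $p$-adic regulator itself is open in general. We do not prove finiteness of the kernel for all $R$ and $n$. By Theorem~\ref{D}, this is equivalent to the assertion that every class of infinite order has a nonzero $\ell$-adic regulator for infinitely many $\ell$. To our knowledge that is open already for $K_5(\Z)$; see \cite{Mat} for recent progress.

Let us describe the method and its sources. We do not use the norm maps of \cite{BG,Mao}. Instead we encode each local Galois class as a Laurent series in $\log q$, remove its pole, spread it over all roots of unity, and glue over the primes. Removing a polar term given by the regulator, and imposing a condition on $q\mapsto q^a$, are ideas taken from the construction of line bundles indexed by $K_3(K)$ in \cite[Section~1.5]{GSWZ}. The local germs of that construction are studied further in \cite{FC}. Our local series are integral versions of Wach module cocycles \cite{Ber}, whose rational relation to Galois cohomology is established in \cite{Abh}. Explicit $(\varphi,\Gamma)$-cocycles for Kummer classes go back to \cite{CC,Ben}, and Eulerian numerators are familiar from $q$-analogues of zeta values \cite{BaK}.

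\subsection*{Notation.}

In global statements, the positive integers $d,e,m$ and the primes $p,\ell$ are prime to $\Delta$; thus $\Delta$ also plays the role of the auxiliary integer $N$ of \cite{BG}. We put $R_p:=R\otimes\Z_p$ and $K_p:=K\otimes\Q_p$. Their Frobenius $\sigma=\sigma_p$ acts on series through the coefficients only. We write $\Phi_e$ for the $e$th cyclotomic polynomial, $[k]_q:=(q^k-1)/(q-1)$, $\pi:=q-1$ and $t:=\log q$.

For $k\ge1$, $w_k$ is the positive integer that generates, for every prime $p$, the ideal of $\Z_p$ spanned by the $a^k-1$ with $a\in\Z_p^\times$. So $p\mid w_k$ if and only if $(p-1)\mid k$. We set $w_0:=1$. Finally, with $B_1=-\frac12$ for the Bernoulli numbers,
\begin{equation}\label{e:E}
E_n(q):=\Big(q\frac{d}{dq}\Big)^{n-1}\frac1{1-q}=\frac{P_n(q)}{(1-q)^n}
=\frac{(-1)^n(n-1)!}{t^n}-\sum_{i\ge0}\frac{B_{n+i}}{n+i}\,\frac{t^i}{i!}.
\end{equation}

\section{Cyclosyntomic complexes of higher weight}

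This section recalls the local description of the Habiro ring, proves a gluing lemma, and defines the complexes.

\subsection{Review of Habiro rings}

For $L\in\{K,K_p\}$, let $\cP_L:=\prod_eL[q]^\wedge_{\Phi_e}$. We write $\bar f\in\prod_eL[q]/\Phi_e$ for the reduction of $f\in\cP_L$. For $p\nmid e$, put
\[
A_{p,e}:=R_p[q]^\wedge_{(p,\Phi_e)}.
\]
This compact ring is a finite product of power series rings in one variable over unramified extensions of $\Z_p$. It embeds in $K_p[q]^\wedge_{\Phi_{ep^r}}$ for every $r\ge0$, and the cyclotomic polynomials other than the $\Phi_{ep^r}$ are units in it. Weierstrass preparation gives the \emph{identity principle}: an element of $A_{p,e}[1/p]$ divisible by $\Phi_{ep^r}$ for infinitely many $r$ is zero.

We say that a family $f$ has \emph{$(p,e)$-component} $h$ if $f_{ep^r}=\sigma^{-r}(h)$ for all $r$ such that $f_{ep^r}$ is defined. Let $\cH_p\cong\prod_{p\nmid e}A_{p,e}$ be the subring of $\cP_{K_p}$ of families that have a component in $A_{p,e}$ for each $e$ prime to $p$. The \emph{Habiro ring} \cite[Section~1.4]{GSWZ} is
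\[
\cH_R=\{f\in\cP_K\mid f\in\cH_p\text{ for all }p\}.
\]
Keeping only the indices that divide $m$ defines $\cH_{R,m}$, and the \emph{cyclotomic ring} is $\cC_R=\lim_m\cH_{R,m}/(q^m-1)$. By \cite[Lemma~3.9]{BG}, $\cH_{R,m}/(q^m-1)$ embeds in $\prod_{e\mid m}K[q]/\Phi_e$.

\begin{lemma}[Gluing]\label{l:glue}\leavevmode
\begin{enumerate}
\item Let $f^{(p)}\in\cP_{K_p}$ be given for all $p$. Assume that for all $e$ and $N$, the class of $f_e^{(p)}$ modulo $\Phi_e^N$ lies in $R_p[q]/\Phi_e^N$ for almost all $p$. Then there is $f\in\cP_K$, unique modulo $\cH_R$, with $f-f^{(p)}\in\cH_p$ for all $p$.
\item An element of $\prod_eK[q]/\Phi_e$ lies in $\cC_R$ if and only if it lies in the reduction $\overline\cH_p$ of $\cH_p$ for all $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $Z=(q^m-1)^N$, let $V_Z:=K[q]/Z$, and let $\Lambda_{Z,p}$ be the image of $\cH_p$ in $V_Z\otimes\Q_p$. By the Chinese remainder theorem this is a lattice, equal to $R_p[q]/Z$ if $p\nmid m$. These lattices are therefore the completions of a $\Z[\Delta^{-1}]$-lattice $\Lambda_Z\subset V_Z$, and
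\[
V_Z/\Lambda_Z=\bigoplus_p\,(V_Z\otimes\Q_p)/\Lambda_{Z,p}.
\]
Hence the elements of $V_Z$ congruent to $f^{(p)}$ modulo $\Lambda_{Z,p}$ for all $p$ form a coset $X_Z$ of $\Lambda_Z$. For $Z\mid Z'$, the map $\Lambda_{Z'}\to\Lambda_Z$ is surjective, since it is so after each completion. The countable limit $\lim X_Z$ is thus nonempty. By compactness $\cH_p=\lim\Lambda_{Z,p}$, which proves (1).

The same argument shows that $\cH_R$ surjects onto $\Lambda_{q^m-1}$. This lattice is then also the image of $\cH_{R,m}$, and (2) follows by compactness.
\end{proof}

\subsection{The complexes}\label{ss:complexes}

For $f\in\cP_L$, put $\Frob_d(f):=(f_{e/d}(q^d))_{d\mid e}$, as in \cite[Construction~3.7]{BG}. Write $d=d_0p^k$ with $p\nmid d_0$. If $f\in\cH_p$ has components $h_e$, then $\Frob_d(f)$ has components $\sigma^kh_{e/d_0}(q^d)$. In particular, $\Frob_p$ acts on components by $\varphi:h(q)\mapsto\sigma h(q^p)$.

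\begin{definition}[Habiro-syntomic complex]
Let $\cH_R^{(d)}\{n\}$ be the set of $x\in\prod_{d\mid e}K[q]^\wedge_{\Phi_e}$ with the following property. For every $p$, with $d=d_0p^k$ as above, and every multiple $e$ of $d_0$ prime to $p$, the family $x$ has a $(p,e)$-component in
\[
\Theta^{-n}A_{p,e},\qquad\Theta:=\prod_{0\le i<k}\Phi_{ep^i}.
\]
Then $R\Gamma_{\Hab}(R,\Z(n)^{(d)})$ is the complex $1-\Frob_d:\cH_R\to\cH_R^{(d)}\{n\}$ in degrees $0$ and $1$.
\end{definition}

Following \cite[Variant~3.4]{BG}, let $\cH_{R,m}^{(d)}$ be defined like $\cH_{R,m}$, using only the indices $d\mid e\mid m$, and then inverting the $\Phi_e$ with $e\mid m$, $e>1$ and $d\nmid e$. Put
\[
\cC_R^{(d)}:=\lim_m\cH_{R,m}^{(d)}/[m]_q\ \subset\ \prod_{d\mid e}K[q]/\Phi_e .
\]
The two terms of the complex of Bouis--Gazda are free of rank one over $\cC_R$ and $\cC_R^{(d)}$, with generators $(q^m-1)_m$ and $([m]_q)_m$ \cite[Remarks~3.13 and~4.2]{BG}. Their twisted Frobenius fixes the first generator, which is $\pi$ times the second. Taking $n$th tensor powers and trivialising by the first generator gives the following.

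\begin{definition}[Cyclosyntomic complex]
Let $\cC_R^{(d)}\{n\}:=\pi^{-n}\cC_R^{(d)}$. Then $R\Gamma_{\Cyc}(R,\Z(n)^{(d)})$ is the complex $1-\Frob_d:\cC_R\to\cC_R^{(d)}\{n\}$.
\end{definition}

In Theorem~\ref{C}, classes are written as multiples of the generator $\pi^{-n}$, to match \cite{BG}. The same tensor power construction, applied to the explicit complex of \cite[Remark~4.9]{BG}, gives the \emph{$q$-syntomic complex}
\[
R\Gamma_{\qsyn}(R,\Z_p(n)):=\big[A_{p,1}\xrightarrow{1-\varphi}\pi^{-n}A_{p,1}\big].
\]
Reduction $f\mapsto\bar f$ maps the Habiro-syntomic complex to the cyclosyntomic one, because each factor of $\Theta$ is either inverted or equal to $\pi$. For $d=p$, taking $(p,1)$-components maps the cyclosyntomic complex to the $q$-syntomic one, because $A_{p,1}=\lim_rA_{p,1}/(q^{p^r}-1)=\lim_rA_{p,1}/[p^r]_q$. This is the \emph{$p$-adic realisation}.

\section{Local classes as Laurent series}\label{s:local}

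Here $p$ is any prime and $F/\Q_p$ is a finite unramified extension, with ring of integers $\cO$. We attach a Laurent series to each class in $\HH^1_f(F,\Z_p(n))$. This group is the Kummer image of $\cO^\times$ if $n=1$, and all of $\HH^1(F,\Z_p(n))$ if $n\ge2$. Its torsion subgroup is $\HH^0(F,\Q_p/\Z_p(n))$, which is finite and killed by $w_n$.

\subsection{Review of $(\varphi,\Gamma)$-modules}

Let $A:=\cO[\![\pi]\!]$ and $\bA:=A[1/\pi]^\wedge_p$. Let $C^\flat$ be the tilt of $\mathbb C_p$, and $\Ainf:=W(\cO_{C^\flat})$. Fix $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$, which trivialises $\Z_p(1)$, and embed $\bA$ in $W(C^\flat)$ by $q\mapsto[\varepsilon]$. Let $\chi$ be the cyclotomic character. For $a\in\Z_p^\times$, put
\[
\gamma_a:q\mapsto q^a,\qquad\nabla_a:=a^n\gamma_a-1.
\]

A \emph{cocycle} is a pair $(x,y)$, where $x\in\bA$ and $a\mapsto y_a$ is a continuous map $\Z_p^\times\to\bA$, such that
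\begin{equation}\label{e:cocycle}
\nabla_ax=(1-\varphi)y_a,\qquad y_{ab}=y_a+a^n\gamma_ay_b.
\end{equation}
The \emph{coboundary} of $h\in\bA$ is $((1-\varphi)h,(\nabla_ah)_a)$. By Fontaine's equivalence \cite{Fon} (see also \cite{Herr,CC}), cocycles modulo coboundaries form the group $\HH^1(F,\Z_p(n))$. The class of $(x,y)$ is represented by
\begin{equation}\label{e:galois}
g\longmapsto\chi(g)^ng(z)-z+y_{\chi(g)},\qquad\text{where }z\in W(C^\flat)\text{ and }(\varphi-1)z=x.
\end{equation}
Its restriction to $F_\infty:=F(\mu_{p^\infty})$ is the class of $x$ in $\bA/(1-\varphi)\bA=\HH^1(F_\infty,\Z_p(n))$.

We compute with the residue transform used by Colmez \cite{Col},
\[
\hat x(s):=-\operatorname{res}_{\pi=0}\big(x\,q^{-s-1}\,dq\big)\qquad(x\in\bA,\ s\in\Z_p).
\]
By Mahler's theorem, it identifies $\bA/A$ with the continuous functions $\Z_p\to\cO$, and $\pi^{-n}A/A$ with the polynomial ones of degree less than $n$. It satisfies
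\[
\hat E_n(s)=s^{n-1},\qquad\widehat{\gamma_ax}(s)=a^{-1}\hat x(s/a),\qquad
\widehat{\varphi x}(s)=\begin{cases}\sigma\hat x(s/p)&\text{if }p\mid s,\\0&\text{otherwise.}\end{cases}
\]
The middle formula is the invariance of residues. The others follow from the residue theorem and continuity: if $x$ is a rational function vanishing at infinity, with poles only at $p$-power roots of unity, then $x=\sum_{s\ge0}\hat x(s)q^s$ near $q=0$.

\begin{lemma}\label{l:inj}
If $h\in\bA$ and $(1-\varphi)h\in\pi^{-n}A$, then $h\in A$. Hence $\pi^{-n}A/(1-\varphi)A$ is a subgroup of $\HH^1(F_\infty,\Z_p(n))$.
\end{lemma}

\begin{proof}
The transform of $(1-\varphi)h$ is a polynomial $U=\sum_kU_ks^k$. For $u\in\Z_p^\times$ and $j\ge0$,
\[
\sigma^{-j}\hat h(p^ju)=\sum_{i=0}^j\sigma^{-i}U(p^iu).
\]
Subtract the same identity for $u=1$ and let $j\to\infty$. This gives $\sum_{k\ge1}(u^k-1)(1-p^k\sigma^{-1})^{-1}U_k=0$ for all $u$, so $U_k=0$ for $k\ge1$. Then $\sigma^jU_0=\hat h(p^j)-\hat h(p^{j-1})$ tends to $0$. Thus $U=0$, and so $\hat h=0$.
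\end{proof}

\subsection{Admissible classes}

\begin{definition}
A class in $\HH^1(F,\Z_p(n))$ is \emph{admissible} if its restriction to $F_\infty$ lies in $\pi^{-n}A/(1-\varphi)A$. We also put
\[
\cG_n:=\{G\in F(\!(t)\!)\mid(1-\varphi)G\in\pi^{-n}A\text{ and }\nabla_aG\in A\text{ for all }a\in\Z_p^\times\}.
\]
For $G\in\cG_n$, let $[G]$ be the class of the cocycle $((1-\varphi)G,(\nabla_aG)_a)$.
\end{definition}

On $Ft^i$, the operator $1-\varphi$ is bijective if $i\ne0$, and $\nabla_a$ is multiplication by $a^{n+i}-1$. This has two consequences. First, every $G\in\cG_n$ has the form
\[
G=\alpha(G)\,t^{-n}+G^{\reg},\qquad\alpha(G)\in F,\quad G^{\reg}\in F[\![t]\!].
\]
Second, on each $Ft^i$ one of these commuting operators is bijective. So every solution of \eqref{e:cocycle} in $F(\!(t)\!)$ is the coboundary of a unique element of $F(\!(t)\!)$, which we call its \emph{primitive}.

\begin{proposition}\label{p:adm}
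The map $G\mapsto[G]$ is an isomorphism from $\cG_n/A$ onto the group of admissible classes. These classes lie in $\HH^1_f$, and $\logBK[G]=\alpha(G)$. In particular, $[G]$ is torsion if and only if $\alpha(G)=0$.
\end{proposition}

\begin{proof}
Clearly $[G]$ is admissible, and it is zero for $G\in A$. An admissible class has a cocycle with $x\in\pi^{-n}A$. Lemma~\ref{l:inj} gives $y_a\in A$, so the primitive of this cocycle lies in $\cG_n$. If $[G]=0$, its cocycle is the coboundary of some $h\in\bA$. Then $h\in A$ by the same lemma, and $G=h$ by uniqueness of primitives.

Recall that $\logBK$ is the inverse of the isomorphism $F\to\HH^1_f(F,\Q_p(n))$ that sends $\alpha$ to the class of $g\mapsto\chi(g)^ng(b)-b$, for any $b\in B_{\mathrm{cris}}^{\varphi=1}$ with $b\equiv\alpha t^{-n}$ modulo $B_{\mathrm{dR}}^+$ \cite[Section~3]{BK}. Put $x=(1-\varphi)G$. The map $\varphi-1:\varphi^{-1}(\pi)^{-n}\Ainf\to\pi^{-n}\Ainf$ is surjective, because modulo $p$ it is given by a monic polynomial over $\cO_{C^\flat}$. So in \eqref{e:galois} we may take $z\in\varphi^{-1}(\pi)^{-n}\Ainf\subset B_{\mathrm{cris}}\cap B^+_{\mathrm{dR}}$.

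Let $x^+$ and $G^+$ be the parts of positive degree in $t$. The series $t^nx^+$ converges on the open unit disc in $\pi$, and is divisible by $\pi^{n+1}$. On closed subdiscs, $|q^{p^j}-1|=O(p^{-j})$. Hence $t^nG^+=\sum_{j\ge0}p^{-nj}\varphi^j(t^nx^+)$ also converges on the open disc, and $G$ defines an element of $B_{\mathrm{cris}}$. We can then take $b=z+G$ for $\alpha=\alpha(G)$, and its coboundary is \eqref{e:galois}.
\end{proof}

\begin{remark}[Explicit form]\label{r:explicit}
The polar part of $x=(1-\varphi)G$ is $(1-p^{-n}\sigma)\alpha(G)\,t^{-n}$. By \eqref{e:E}, this means that
\[
x\in bE_n+A,\qquad b=\hat x(1)=\frac{(-1)^n}{(n-1)!}(1-p^{-n}\sigma)\logBK[G]\in\cO.
\]
This is why the Eulerian polynomials appear in Theorem~\ref{C}.
\end{remark}

\begin{proposition}\label{p:ob}
Let $n\ge2$. There are homomorphisms, natural in $F$,
\[
\ob:\HH^1(F,\Z_p(n))\to w_{n-1}^{-1}\Z_p/\Z_p,\qquad
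\HH^1(F,\Z_p(n))\to(w_{n-1}^{-1}\cG_n)/A,\quad\xi\mapsto G_\xi.
\]
A class $\xi$ is admissible if and only if $\ob(\xi)=0$, and then $G_\xi\in\cG_n$ and $[G_\xi]=\xi$. In all cases, $\alpha(G_\xi)=\logBK\xi$.
\end{proposition}

\begin{proof}
We first normalise a cocycle $(x,y)$ for $\xi$. Evaluating \eqref{e:cocycle} at $s=0$ gives $(a^{n-1}-1)\hat x(0)=(1-\sigma)\hat y_a(0)$. Since $\cO/(1-\sigma)\cO\cong\Z_p$ is torsion-free, $\hat x(0)\in(1-\sigma)\cO$. After subtracting the coboundary of an element of $\cO E_1$, we may assume that $\hat x(0)=0$. Then $\hat x=\sum_{j\ge0}\varphi^jh_j$, where the functions $h_j$ are supported on $\Z_p^\times$ and tend to $0$. As
\[
\hat x-\sum_jh_j=(\varphi-1)\sum_j(1+\varphi+\dots+\varphi^{j-1})h_j,
\]
we may assume that $\hat x$ is supported on $\Z_p^\times$.

Suppose that a continuous function $h$ is such that $(1-\varphi)h$ is supported on $\Z_p^\times$. Then $h(ps)=\sigma h(s)$ for all $s$, and by continuity at $0$ the function $h$ is a constant in $\Z_p$. So the normalised cocycle is unique up to the coboundary of an element of $A+\Z_pE_1$. For the same reason, each $\hat y_a$ is a constant in $\Z_p$.

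The relation $y_{ab}=y_{ba}$ now gives $\hat y_a=(a^{n-1}-1)c$ for a unique $c\in w_{n-1}^{-1}\Z_p$. Evaluating \eqref{e:cocycle} at $s=a$ gives
\[
\hat x(s)=bs^{n-1}+c\quad\text{for }s\in\Z_p^\times,\qquad b:=\hat x(1)-c.
\]
Put $b':=p^{n-1}\sigma^{-1}(b)$, and subtract from $(x,y)$ the coboundary of $b'E_n+cE_1\in w_{n-1}^{-1}\bA$. The resulting pair $(x',y')$ satisfies $\hat y'_a=0$, and $\hat x'(s)=(b-b')s^{n-1}$ on all of $\Z_p$. Hence $x'\in w_{n-1}^{-1}\pi^{-n}A$ and $y'_a\in w_{n-1}^{-1}A$. Let $G_\xi$ be the primitive of $(x',y')$, and let $\ob(\xi)$ be the class of $c$. Changing the normalised cocycle by the coboundary of $h_0+c_0E_1$ adds $c_0$ to $c$ and $h_0$ to $G_\xi$. So both maps are well defined, additive and natural.

If $c\in\Z_p$, the coboundary that we subtracted is integral, so $G_\xi\in\cG_n$ and $[G_\xi]=\xi$. Conversely, an admissible class has a cocycle with $\hat y=0$, and the coboundary of $h\in\bA$ changes $\hat y_a(0)$ by $(a^{n-1}-1)\hat h(0)$. This forces $c\in\cO\cap\Q_p=\Z_p$. The last assertion is Proposition~\ref{p:adm} applied to $w_{n-1}\xi$.
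\end{proof}

\begin{example}[The obstruction occurs]\label{x:ob}
Let $p$ be odd, $n>1$, $(p-1)\mid(n-1)$ and $F=\Q_p$. Then $\hat E_n\equiv(1-\varphi)\hat E_1$ modulo $p$. By Remark~\ref{r:explicit}, the restriction to $F_\infty$ of an admissible class is represented modulo $p$ by an element of $A$. It is therefore an unramified character modulo $p$.

On the other hand, $\HH^1_{\mathrm{mot}}(\Z,\Z(n))\otimes\Z_p=\HH^1(\Z[1/p],\Z_p(n))$ is nonzero, as $n$ is odd. Its quotient by $p$ embeds in $\HH^1(\Z[1/p],\mu_p)$, which is generated by the Kummer class of $p$. So some motivic class reduces to this Kummer class. The extension $F_\infty(p^{1/p})/F_\infty$ is not unramified, since $p^{1/p}$ lies in no abelian extension of $\Q_p$. This motivic class is thus not admissible at $p$.
\end{example}

\subsection{Units and cyclotomic elements}

We now determine $G$ for Kummer classes. Let $\mathfrak m$ be the maximal ideal of $\cO_{C^\flat}$, and put $Q_s:=W_s(C^\flat)/W_s(\mathfrak m)$ for $s\ge1$. Since $\varphi-1$ is bijective on $W_s(\mathfrak m)$, we have $Q_s^{\varphi=1}=\Z/p^s$. Multiplication by $p$ is an injection $Q_s\to Q_{s+1}$. By induction on $s$, the kernel of $\bA\to Q_s$ is $\pi A+p^s\bA$.

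\begin{lemma}\label{l:crit}
Let $\xi\in\HH^1(F,\Z_p(n))$, $x\in\pi^{-n}A$ and $\nu\in w_n^{-1}\cO$. Suppose that for every $s$ there is $z\in Q_s$ with $(\varphi-1)z=x$, such that
\[
g\longmapsto\chi(g)^ng(z)-z+(\chi(g)^n-1)\nu
\]
takes values in $\Z/p^s$ and represents $\xi$ modulo $p^s$. Then there is a unique $G\in F(\!(t)\!)$ with $(1-\varphi)G=x$ and with coefficient $\nu$ at $t^0$. It lies in $\cG_n$, and $[G]=\xi$.
\end{lemma}

\begin{proof}
Applying $\varphi-1$ for all $s$ gives $\nabla_a(x-(1-\sigma)\nu)\in\pi A$. So the coefficient of $x$ at $t^0$ is $(1-\sigma)\nu$, and $G$ exists and is unique. Since $1-\varphi$ is bijective on $\pi A$, we also get $\nabla_a(G-\nu)\in\pi A$. Thus $G\in\cG_n$, and $\nabla_aG=(a^n-1)\nu$ in $Q_s$. The given $z$ differs from the one in \eqref{e:galois} by an element of $\Z/p^s$. Hence $[G]\equiv\xi$ modulo $p^s$ for all $s$.
\end{proof}

\begin{notation}\label{n:tau}
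Fix $s$, and put $D:=q^{p^{s+1}}-1$. Let $m=p^r>p^{s+1}$ be so large that $(q^m-1)D^{-n-1}\Ainf$ maps to zero in $Q_{s+1}$. This is possible because $q^{p^r}-1$ tends $\pi$-adically to $0$ in $\bA/p^{s+1}$.

Let $\theta_l:=\theta\circ\varphi^{-l}:\Ainf\to\cO_{\mathbb C_p}$, where $\theta$ is Fontaine's map. It acts by $\sigma^{-l}$ on $\cO$ and sends $q$ to $\zeta_{p^l}$. For $l\ge1$ its kernel is generated by $\Phi_{p^l}$, so
\[
J:=\bigcap_{s<l\le r}\ker\theta_l=\frac{q^m-1}{q^{p^s}-1}\,\Ainf .
\]
For $\rho\in1+J$ and $v\in A^\times$, put
\[
\tau(\rho):=\frac{\rho-1}{q^m-1}\in Q_s,\qquad\lambda(v):=\frac1p\log\frac{v^p}{\varphi(v)}\in A.
\]
\end{notation}

\begin{lemma}\label{l:tau}
The map $\tau$ is a homomorphism. It satisfies $\tau(q^{mb})=b$ for $b\in\Z_p$, and $\tau(g\rho)=\chi(g)g\tau(\rho)$. Moreover, let $u\in\cO_{\mathbb C_p}^\times$, let $u^\flat$ be a compatible system of $p$-power roots of $u$, and let $v\in A^\times$ satisfy $\theta_l(v)=u^{m/p^l}$ for $s<l\le r$. Then $\rho:=[u^\flat]^m/v$ lies in $1+J$, and
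\[
(\varphi-1)\tau(\rho)=\frac{\lambda(v)}{q^m-1}\quad\text{in }Q_s .
\]
\end{lemma}

\begin{proof}
Put $J':=(q^m-1)D^{-1}\Ainf$, which contains $J$ and $\varphi(J)$. The formula for $\tau$ defines a map $\tau':1+J'\to Q_{s+1}$. Its failure to be additive lies in $(q^m-1)D^{-2}\Ainf$, so it is a homomorphism. The congruence $(q^{mb}-1)/(q^m-1)\equiv b$ modulo $q^m-1$ gives the first two formulas. It also gives $\tau'(\varphi\rho)=p\varphi\tau'(\rho)$ for $\rho\in1+J$.

Now $\theta_l([u^\flat]^m)=u^{m/p^l}$, so $\rho\in1+J$. Write $\varphi(\rho)/\rho^p=v^p/\varphi(v)=1+ph$ with $h\in A$. Then $ph\in J'$, and hence $h\in J'$, because $\Ainf/p$ is a domain. Applying $\tau'$ and dividing by $p$ gives $(\varphi-1)\tau(\rho)=h/(q^m-1)$ in $Q_s$. Finally, $\lambda(v)\in h+h^2A$, and $h^2/(q^m-1)\in(q^m-1)D^{-2}\Ainf$.
\end{proof}

\begin{proposition}[Units]\label{p:units}
Let $n=1$ and $u\in\cO^\times$. For each $m=p^r$, there is $v_m\in A^\times$ with $\theta_l(v_m)=u^{m/p^l}$ for $0\le l\le r$. For any such choices,
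\[
x_m:=\frac{\lambda(v_m)}{q^m-1}\in\pi^{-1}A,\qquad\nu_m:=\frac{v_m'(1)}{m\,v_m(1)}\in\tfrac12\cO .
\]
Every accumulation point $(x,\nu)$ of this sequence satisfies the hypothesis of Lemma~\ref{l:crit} for the Kummer class of $u$. In particular, this class is admissible.
\end{proposition}

\begin{proof}
One choice is
\[
v_m=\sigma^r(u)+\sum_{0\le i<r}\frac{\sigma^i(u)^{p^{r-i}}-\sigma^{i+1}(u)^{p^{r-i-1}}}{p^{r-i}}\cdot\frac{q^m-1}{q^{p^i}-1},
\]
whose coefficients are integral because $\sigma(u)\equiv u^p$ modulo $p$. For any choice, $\theta_l(v_m^p/\varphi v_m)=1$ for $1\le l\le r$, so $[m]_q$ divides $\lambda(v_m)$. Likewise $(\gamma_av_m/v_m-1)/(q^m-1)$ lies in $A$. Its value at $q=1$ is $(a-1)\nu_m$, so $2\nu_m\in\cO$.

Write $g(u^\flat)=\varepsilon^{\kappa(g)}u^\flat$, and put $z:=\tau([u^\flat]^m/v_m)$. For $m$ large, Lemma~\ref{l:tau} gives $(\varphi-1)z=x_m$ and $\chi(g)g(z)-z+(\chi(g)-1)\nu_m=\kappa(g)$ in $Q_s$. Far enough along a convergent subsequence, we may replace $(x_m,\nu_m)$ by $(x,\nu)$ in these identities. Such subsequences exist by compactness.
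\end{proof}

For $\xi\in\HH^1_f(F,\Z_p(1))$, we can therefore define $G_\xi\in\cG_1/A$ by $[G_\xi]=\xi$.

\begin{construction}[Koblitz's measure \cite{Kob}]\label{c:measure}
Let $p\nmid e$, and let $T\in\cO$ be such that $1-T^e$ is a unit. On $X_e:=\lim_j\Z/ep^j$, define an $\cO$-valued measure by
\[
\mu_T(k+ep^jX_e):=\frac{T^k}{1-T^{ep^j}}\qquad(1\le k\le ep^j).
\]
Suppose that $h$ is polynomial on each class modulo $ep^r$. Then $\int h\,d\mu_T$ is the value of the rational function $\sum_{k\ge1}h(k)T^k$. Indeed, we may scale $h$ to be integral. Modulo any power of $p$ it is then periodic, and the rational function is congruent to a Riemann sum.
\end{construction}

Let $\zeta\in\cO\setminus\{1\}$ be a root of unity of order prime to $p$. Roots of $\zeta$ are always taken inside the group that it generates. The \emph{Deligne--Soul\'e class} \cite{Sou,Del} is
\[
\kappa_n(\zeta):=\Big(\sum_{\eta^{p^s}=1}(1-\eta\zeta^{1/p^s})\otimes\eta^{\otimes(n-1)}\Big)_s\in\HH^1(F,\Z_p(n)).
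\]
Concretely, put $u_j:=1-\zeta_{p^s}^j\zeta^{1/p^s}$ for $j\in\Z/p^s$, and write $g(u_j^\flat)=\varepsilon^{k_j(g)}u_{aj}^\flat$ with $a=\chi(g)$. Modulo $p^s$, the class $\kappa_n(\zeta)$ is represented by $\kappa(g):=\sum_j(aj)^{n-1}k_j(g)$.

\begin{proposition}[Cyclotomic elements]\label{p:cyc}
The class $\kappa_n(\zeta)$ is admissible. It equals $[G]$ for a series $G\in\cG_n$ such that
\[
(1-\varphi)G=\int_{\Z_p^\times}E_n(q^k)\,d\mu_\zeta(k),\qquad
G^{\reg}=\Psi_\zeta:=-\sum_{i\ge0}\frac{B_{n+i}}{n+i}\Li_{-i}(\zeta)\frac{t^i}{i!},
\]
where $\Li_{-i}(T)=\sum_{k\ge1}k^iT^k\in\Q(T)$.
\end{proposition}

\begin{proof}
Let $x\in\pi^{-n}A$ be the integral, and put $\nu:=-\frac{B_n}{n}\frac{\zeta}{1-\zeta}$. We check the hypothesis of Lemma~\ref{l:crit}. With $m=p^r$ as in Notation~\ref{n:tau}, put
\[
v_j:=\prod_{0\le i<m,\ i\equiv j\bmod p^s}(1-q^i\zeta)\in A^\times .
\]
The identity $\prod_{\eta^N=1}(1-\eta X)=1-X^N$ gives $\theta_l(v_j)=u_j^{m/p^l}$ for $s\le l\le r$. So we may put $z:=\sum_jj^{n-1}\tau([u_j^\flat]^m/v_j)\in Q_s$.

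We first compute the action of Frobenius. We have
\[
\lambda(1-q^i\zeta)=-\int_{\Z_p^\times}\frac{q^{ik}}k\,d\mu_\zeta(k).
\]
Indeed, both sides are values at $T=\zeta$ of elements of $\Z_p[T,(1-T)^{-1}]^\wedge_p[\![\pi]\!]$. This ring embeds in $\Z_p[\![T,\pi]\!]$, where both elements equal $-\sum_{p\nmid k}q^{ik}T^k/k$. Also, by periodicity, $\sum_{0\le i<m}i^{n-1}X^i\equiv(1-X^m)E_n(X)$ modulo $p^s$. Lemma~\ref{l:tau} now gives, in $Q_s$,
\[
(\varphi-1)z=\sum_{0\le i<m}i^{n-1}\frac{\lambda(1-q^i\zeta)}{q^m-1}
=\int_{\Z_p^\times}\frac{q^{mk}-1}{k(q^m-1)}E_n(q^k)\,d\mu_\zeta(k)=x .
\]
The last equality holds because the difference lies in $(q^m-1)\pi^{-n}A$.

We turn to the Galois action. Let $a=\chi(g)$, and write $ai=\langle ai\rangle+m\beta_i$ with $0\le\langle ai\rangle<m$ and $\beta_i\in\Z_p$. Then $\gamma_av_j/v_{aj}$ is the product, over $i\equiv j$, of the elements $(1-q^{ai}\zeta)/(1-q^{\langle ai\rangle}\zeta)$. The image of such an element under $\tau$ is $-\beta_i\zeta/(1-\zeta)$. Hence
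\[
a^ng(z)-z=\kappa(g)+\frac\zeta{1-\zeta}\sum_{0\le i<m}(ai)^{n-1}\beta_i .
\]
Expanding $\sum_ii^n=\sum_i(ai-m\beta_i)^n$ modulo $m^2$ gives Voronoi's congruence
\[
n\sum_{0\le i<m}(ai)^{n-1}\beta_i\equiv(a^n-1)\,\frac1m\sum_{0\le i<m}i^n\pmod m .
\]
As $r\to\infty$, the right side tends to $(a^n-1)B_n$, uniformly in $a$. So $\nu\in w_n^{-1}\cO$, and $a^ng(z)-z+(a^n-1)\nu=\kappa(g)$ for $r$ large.

Lemma~\ref{l:crit} now provides $G$. By \eqref{e:E}, $\Psi_\zeta$ is the integral over $\Z_p$ of the regular part of $E_n(q^k)$, so $(1-\varphi)\Psi_\zeta$ is the regular part of $x$. Its constant term is $\nu$. Therefore $G^{\reg}=\Psi_\zeta$.
\end{proof}

\section{Higher cyclosyntomic regulators}

We now glue the local series and prove the theorems of the introduction. Section~\ref{s:local} applies to $K_p$ factor by factor, with $A=A_{p,1}$. Put
\[
\widehat M_n(R):=\prod_p\HH^1_f(K_p,\Z_p(n)).
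\]
The \'etale regulators give a map $M_n(R)\to\widehat M_n(R)$, $\xi\mapsto(\xi_p)_p$. Let $M_n^{(d)}(R)$ and $\widehat M_n^{(d)}(R)$ be the subgroups of classes that are admissible at every $p\mid d$. We use the standard facts that $\HH^1_{\mathrm{mot}}(R,\Z(n))$ is finitely generated, and that for $n\ge2$ its tensor product with $\Z_p$ is $\HH^1(\cO_K[1/p],\Z_p(n))=\HH^1(K,\Z_p(n))$ (see \cite{Kol}).

\subsection{The higher Chern classes}

\begin{construction}
For $G\in\cG_n[1/p]$ and $x:=(1-\varphi)G$, define $f^G\in\cP_{K_p}$ by
\[
f^G_e(q):=G^{\reg}(q^e)+\sum_{i=1}^{v_p(e)}(\sigma^{-i}x)(q^{e/p^i}).
\]
The first term makes sense because $\Phi_e$ divides $q^e-1$. If $e_0$ is the prime-to-$p$ part of $e$, then the $i$th summand lies in $(q^{e/p^i}-1)^{-n}A_{p,e_0}[1/p]$, and its denominator is prime to $\Phi_e$.
\end{construction}

\begin{lemma}\label{l:spread}\leavevmode
\begin{enumerate}
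\item The $(p,e)$-component of $(1-\Frob_d)f^G$ is $\sum_{0\le j<v_p(d)}(\varphi^jx)(q^e)$. In particular, it vanishes if $p\nmid d$.
\item One has $f^G\in\cH_p$ if and only if $G\in A$. In that case the components of $f^G$ are the $G(q^e)$.
\item If $G\in\cG_n$, $p\nmid e$ and $p>n+N$, then $f_e^G$ is integral modulo $\Phi_e^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $f^G_{ep^r}(q)-f^G_{ep^r/d}(q^d)$, only the summands with $r-v_p(d)<i\le r$ survive. Applying $\sigma^r$ and putting $j=r-i$ gives (1).

If $G\in A$, the sum defining $f^G_{ep^r}$ telescopes to $\sigma^{-r}G(q^e)$. Conversely, suppose that $f^G\in\cH_p$. Then $G^{\reg}\in A$, and (1) for $d=p$ gives $x=(1-\varphi)G^{\reg}$. So $\alpha(G)=0$, which proves (2).

For (3), let $a$ be a primitive root modulo $p$. The operator $\nabla_a$ on $A/\pi^N$ is triangular, and its diagonal entries $a^{n+i}-1$, for $0\le i<N$, are units. Since $\nabla_aG^{\reg}\in A$, the series $G^{\reg}$ is integral modulo $\pi^N$.
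\end{proof}

\begin{definition}
For $\xi\in\widehat M_n(R)$, let $\cL_n(\xi)\in\cP_K/\cH_R$ be the class of any $f$ such that
\[
f-f^{G_{\xi_p}}\in\cH_p\quad\text{for all }p.
\]
\end{definition}

Such an $f$ exists by Lemmas~\ref{l:glue} and~\ref{l:spread}\,(3), as $\xi_p$ is admissible for $p\nmid w_{n-1}$. By Lemma~\ref{l:spread}\,(2), its class does not depend on the representatives $G_{\xi_p}$. Thus $\cL_n$ is a homomorphism, natural in the pair $(K,\Delta)$.

\begin{theorem}\label{t:chern}
Let $\xi\in\widehat M_n^{(d)}(R)$, and let $f$ represent $\cL_n(\xi)$. Then $(1-\Frob_d)f\in\cH_R^{(d)}\{n\}$. This defines a natural map
\[
c_n^{\Hab}:\widehat M_n^{(d)}(R)[-1]\longrightarrow R\Gamma_{\Hab}(R,\Z(n)^{(d)})
\]
in $\mathcal D(\Z)$, for which assertions (1), (3) and (4) of Theorem~\ref{A} hold.
\end{theorem}

\begin{proof}
The condition at $p$ can be checked on $f^{G_{\xi_p}}$, using Lemma~\ref{l:spread}\,(1). If $p\nmid d$, there is nothing to prove. If $p\mid d$, then $x\in\pi^{-n}A$, and for $j<v_p(d)$ the element $q^{ep^j}-1$ divides $\Theta$ in $A_{p,e}$. This proves the first claim.

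Let $Y$ be the group of pairs $(\xi,f)$ as in the statement. The complex $[\cH_R\to Y]$ is quasi-isomorphic to $\widehat M_n^{(d)}(R)[-1]$, and $(\mathrm{id},1-\Frob_d)$ maps it to the Habiro-syntomic complex. This defines $c_n^{\Hab}$.

For $d=p$, the realisation of $c_n^{\Hab}(\xi)$ is the class of $(1-\varphi)G_{\xi_p}$. This is the restriction of $[G_{\xi_p}]=\xi_p$ to the cyclotomic tower, and Remark~\ref{r:explicit} gives its leading coefficient. Assertion (3) follows from Propositions~\ref{p:ob} and~\ref{p:units}. Assertion (4) follows from the definition of admissibility and Example~\ref{x:ob}.
\end{proof}

\begin{variant}\label{v:all}
If the term in degree one is enlarged to $w_{n-1}^{-1}\cH_R^{(d)}\{n\}$, then the same formula defines a regulator on all of $\widehat M_n(R)$, and hence on all of $K_{2n-1}(R)$.
\end{variant}

The next lemma is how we recognise the values of $\cL_n$.

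\begin{lemma}\label{l:rec}
Let $f\in\cP_K$ satisfy $(1-\Frob_d)f\in\cH_R^{(d)}\{n\}$ for all $d\ge2$. Fix $p$. Let $G\in\cG_n$ be such that $G^{\reg}=f_1$ and $(1-\varphi)G$ is the $(p,1)$-component of $(1-\Frob_p)f$. Then $f-f^G\in\cH_p$.
\end{lemma}

\begin{proof}
By induction on $r$, the difference $f-f^G$ vanishes at the indices $p^r$. Let $e>1$ be prime to $p$. At the indices $ep^r$, the difference therefore agrees with $(1-\Frob_e)(f-f^G)=(1-\Frob_e)f$. The $(p,e)$-component of the latter lies in $A_{p,e}$.
\end{proof}

\begin{theorem}\label{t:iso}
The map $\cL_n$ is an isomorphism from the group of everywhere admissible classes in $\widehat M_n(R)$ onto $\cS_n(R)/\cH_R$.
\end{theorem}

\begin{proof}
Following our conventions, the second condition defining $\cS_n(R)$ involves only the indices and the primes that are prime to $a\Delta$. At these indices, $a^nf^G(q^a)-f^G(q)$ equals $f^{\nabla_aG}$, and $\nabla_aG\in A$. Together with Theorem~\ref{t:chern}, this shows that the image lies in $\cS_n(R)/\cH_R$. Injectivity follows from Lemma~\ref{l:spread}\,(2).

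Now let $f\in\cS_n(R)$, and fix $p$. Let $x\in\pi^{-n}A$ be the $(p,1)$-component of $(1-\Frob_p)f$. For a positive integer $a$ prime to $p$, let $y_a\in A$ be the $(p,1)$-component of $a^nf(q^a)-f(q)$. Looking at the indices $1$ and $p$ gives
\[
y_a=\nabla_af_1,\qquad\nabla_ax=(1-\varphi)y_a .
\]
So $x-(1-\varphi)f_1$ is killed by all these $\nabla_a$, and hence lies in $K_pt^{-n}$. It equals $(1-\varphi)(\alpha t^{-n})$ for some $\alpha\in K_p$. The series $G:=\alpha t^{-n}+f_1$ satisfies $(1-\varphi)G=x$ and $\nabla_aG=y_a\in A$. The integers $a$ are dense in $\Z_p^\times$, so $G\in\cG_n$. By Lemma~\ref{l:rec}, $f-f^G\in\cH_p$. As $p$ varies, the classes $[G]$ form a preimage of $f$.
\end{proof}

\subsection{Comparison in weight one}

\begin{proposition}\label{p:weightone}
If $\Delta$ is even, then $c_1^{\Cyc}$ agrees on $R^\times$ with the first Chern class of \cite[Section~4.2]{BG}.
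\end{proposition}

\begin{proof}
Let $u\in R^\times$. The class of \cite{BG} is computed from a system of units $y^{(m)}\in\cH_{R,m}/(q^m-1)^2$ that lift $(u^{m/e})_{e\mid m}$ and are compatible under the transition maps of \cite[Proposition~3.20]{BG}. Write
\[
y_e^{(m)}\equiv u^{m/e}\big(1+(q^m-1)\delta_e\big)\pmod{\Phi_e^2},\qquad\delta_e\in K[q]/\Phi_e .
\]
Compatibility implies that $y_e^{(m')}\equiv(y_e^{(m)})^{m'/m}$ modulo $\Phi_e^2$ for $e\mid m\mid m'$. So $\delta_e$ does not depend on $m$. By \cite[Construction~4.12]{BG}, the coordinate of their class at $d\mid e\mid m$ is
\begin{equation}\label{e:BG}
\frac1d\log\frac{y_e^{(m)}(q)^d}{y^{(m)}_{e/d}(q^d)}=(q^m-1)\big(\delta_e(q)-\delta_{e/d}(q^d)\big).
\end{equation}
In our trivialisation, their class is thus $(1-\Frob_d)\delta\in\cC_R^{(d)}\{1\}$. It suffices to show that $\delta$ is the reduction of $\cL_1(u)$ modulo $\cC_R$. By Lemma~\ref{l:glue}\,(2), we can check this one prime $p$ at a time.

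For $m=p^r$, let $v_m\in A$ lift the $(p,1)$-component of $y^{(m)}$. Proposition~\ref{p:units} applies to these elements, and gives a series $G$ for $u$. We have $\nu_m=\delta_1$. By \eqref{e:BG}, $\sigma^{-l}x_m$ reduces to $((1-\Frob_p)\delta)_{p^l}$ for $1\le l\le r$. Passing to the limit, $\delta$ and $\bar f^G$ agree at all the indices $p^l$.

Let $e>1$ be prime to $p$. As in Lemma~\ref{l:rec}, $\delta-\bar f^G$ agrees with $(1-\Frob_e)\delta\in\cC_R^{(e)}\{1\}$ at the indices $ep^r$. The denominators allowed in this module are units in $A_{p,e}$. Hence $\delta-\bar f^G\in\overline\cH_p$.
\end{proof}

\begin{warning}\label{w:two}
The lifted norms of \cite[Proposition~3.17]{BG} require $2$ to be excluded, as in \cite{Mao}. For $R=\Z$, $m=1$ and $m'=2$, their formula sends $-1$ to the pair $(1\bmod(q-1)^2,\ -1\bmod(q+1))$. This pair does not come from $\Z[q]$: a polynomial congruent to $1$ modulo $(q-1)^2$ takes a value congruent to $1$ modulo $4$ at $q=-1$. We use these norms only in the comparison above.
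\end{warning}

\begin{remark}
The proof shows that the composite $R^\times\to\cP_K/\cH_R\to\cH_R[1]$ lifts the cyclotomic logarithm of \cite{BG} to the Habiro ring. The argument of \cite[Remark~3.19]{BG} against such a lift concerns lifts of the norm maps, which our construction does not need.
\end{remark}

\subsection{The higher $q$-polylogarithms}

Let $\zeta\in R\setminus\{1\}$ be a root of unity whose order is invertible in $R$. The formula for $\kappa_n(\zeta)$ defines a global class in $\HH^1(K,\Z_p(n))$ for each $p$. For $n\ge2$, a theorem of Beilinson--Deligne and Huber--Wildeshaus \cite[Section~9]{HW} states that, rationally, these classes are the realisations of a single element of $\HH^1_{\mathrm{mot}}(K,\Q(n))$. This element is $(n-1)!$ times Beilinson's cyclotomic element. By finite generation, there is then a unique
\[
\{\zeta\}_n\in M_n(R)
\]
with realisation $\kappa_n(\zeta)$ for every $p\nmid\Delta$. For $n=1$, we put $\{\zeta\}_1:=1-\zeta$.

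\begin{construction}
For $d\ge1$, put
\[
S_d(T,q):=\sum_{k\ge1,\ d\nmid k}E_n(q^k)T^k=(1-q)^{-n}\Li_n^{(d)}(T)_q .
\]
Let $d\mid e$. In $\Q[q]/\Phi_e^N$ the element $q^e-1$ is nilpotent, so the coefficient of $T^k$ is a polynomial in $k$ on each class modulo $e$. Hence $S_d$ becomes a rational function of $T$ whose denominator is a power of $1-T^e$, and it can be evaluated at $T=\zeta^{1/e}$. Letting $N$ and $e$ vary defines
\[
S_d([\zeta]):=\big(S_d(\zeta^{1/e},q)\big)_{d\mid e}\in\prod_{d\mid e}K[q]^\wedge_{\Phi_e},\qquad
\Li_n^{(d)}([\zeta])_q:=(1-q)^nS_d([\zeta]).
\]
\end{construction}

\begin{theorem}\label{t:polylog}
For every $d\ge2$, the family $S_d([\zeta])=(-1)^n\Li_n^{(d)}([\zeta])_q\cdot\pi^{-n}$ lies in $\cH_R^{(d)}\{n\}$ and represents $c_n^{\Hab}(\{\zeta\}_n)$. More precisely, $\cL_n(\{\zeta\}_n)$ is represented by
\[
f_e(q):=\Psi_\zeta(q^e)+S_e(\zeta^{1/e},q).
\]
\end{theorem}

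\begin{proof}
Fix $p$, write $d=d_0p^j$ with $p\nmid d_0$, and let $e$ be a multiple of $d_0$ prime to $p$. The map $k\mapsto q^k\in A_{p,e}$ extends continuously to $X_e$. Let $k\in X_e$ with $d\nmid k$. If $e\nmid k$, then $1-q^k$ is a unit. If $e\mid k$, then $i:=v_p(k)<j$, and $1-q^k$ is the product of $1-q^{ep^i}$ with a unit that depends continuously on $k$. So $k\mapsto\Theta^nE_n(q^k)$ is a continuous $A_{p,e}$-valued function on the compact open set where $d\nmid k$.

Since $\sigma^r(\zeta^{1/ep^r})=\zeta^{1/e}$, Construction~\ref{c:measure} shows that $S_d([\zeta])$ has $(p,e)$-component
\[
\int_{d\nmid k}E_n(q^k)\,d\mu_{\zeta^{1/e}}(k)\ \in\ \Theta^{-n}A_{p,e}.
\]
Thus $S_d([\zeta])\in\cH_R^{(d)}\{n\}$.

The series $\Psi_\zeta$ has coefficients in $K$, so $f\in\cP_K$. For $d\mid e$ we have $S_e(T,q)-S_{e/d}(T^d,q^d)=S_d(T,q)$, and therefore $(1-\Frob_d)f=S_d([\zeta])$. Moreover $f_1=\Psi_\zeta$. So for each $p$, the series $G$ of Proposition~\ref{p:cyc} satisfies the hypotheses of Lemma~\ref{l:rec}. Hence $f$ represents $\cL_n(\{\zeta\}_n)$.
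\end{proof}

\subsection{The kernel of the regulator}

By Lemma~\ref{l:spread}\,(1), $1-\Frob_d$ kills the local family at every prime $\ell\nmid d$. These primes are detected all the same, because the coefficients of $\cL_n(\xi)$ lie in $K$. A symmetry of these coefficients that is forced at the primes dividing $d$ also holds $\ell$-adically.

\begin{theorem}\label{t:kernel}
Let $d\ge2$ and $\xi\in\widehat M_n^{(d)}(R)$. If $c_n^{\Cyc}(\xi)=0$, then $w_n\xi=0$. In particular, $c_n^{\Cyc}$ and $c_n^{\Hab}$ have finite kernel on $\widehat M_n^{(d)}(R)$.
\end{theorem}

\begin{proof}
It suffices to show that every $\xi_p$ is torsion, that is, that $G_p:=G_{\xi_p}$ has no pole. By hypothesis, we can modify the reduction of a representative of $\cL_n(\xi)$ by an element of $\cC_R$ to obtain $u\in\prod_eK[q]/\Phi_e$ such that
\[
(1-\Frob_d)u=0,\qquad u\in\bar f^{G_p}+\overline\cH_p\quad\text{for all }p.
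\]

\emph{The primes dividing $d$.} Let $d=d_0p^k$ with $k\ge1$ and $p\nmid d_0$. By Lemma~\ref{l:spread}\,(1), there is $h\in A_{p,d_0}$ such that $((1-\varphi^k)G_p)(q^{d_0})+h$ vanishes modulo $\Phi_{d_0p^r}$ for all $r\ge k$. By the identity principle, this sum is zero. So $(1-\varphi^k)G_p$ has no pole at $q=1$, which means that $(1-p^{-nk}\sigma^k)\alpha(G_p)=0$. Hence $\alpha(G_p)=0$ and $w_n\xi_p=0$. After multiplying $\xi$ and $u$ by $w_n$, we may assume that $u\in\overline\cH_p$ for all $p\mid d$.

\emph{A symmetry of $u$.} Choose $N\ge1$ with $\sigma_p^N=1$ for all $p\mid d$, and put $D:=d^N$. We claim that for every divisor $D'$ of $D$ that is prime to $D/D'$,
\begin{equation}\label{e:sym}
u_{D'e}(q)=u_e(q^D)\qquad\text{for all $e$ prime to }D/D'.
\end{equation}
For $D'=D$, this follows from $(1-\Frob_d)u=0$. Assume it for $D'=D''p^j$, where $j\ge1$ and $p\nmid D''$. Then $N\mid j$. Let $e$ be prime to $D/D''$, and let $h_e$ and $h_{D''e}$ be the corresponding components of a lift of $u$ to $\cH_p$. Applying \eqref{e:sym} to $ep^r$, and using $\sigma_p^j=1$, we get
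\[
h_{D''e}(q)\equiv h_e(q^D)\pmod{\Phi_{D''ep^{r+j}}}\qquad\text{for all }r\ge0.
\]
The two sides are therefore equal in $A_{p,D''e}$. Reducing modulo $\Phi_{D''e}$ gives \eqref{e:sym} for $D''$. By induction we reach $D'=1$. Thus $u_e(q)=u_e(q^D)$ for every $e$ prime to $d$.

\emph{The other primes.} Let $\ell\nmid d$. After changing $G_\ell$ by an element of $A_{\ell,1}$, we may assume that $u$ and $\bar f^{G_\ell}$ agree at the indices $\ell^r$. Put $x:=(1-\varphi)G_\ell$. For $r\ge1$,
\[
\sigma^{-r}x\equiv u_{\ell^r}(q)-u_{\ell^{r-1}}(q^\ell)\pmod{\Phi_{\ell^r}},
\]
and the right side is invariant under $q\mapsto q^D$. The identity principle gives $\gamma_Dx=x$. Since $\gamma_D$ multiplies $t^{-n}$ by $D^{-n}\ne1$, the series $x$ has no pole. Hence $\alpha(G_\ell)=0$.
\end{proof}

\begin{corollary}\label{c:kernel}
For $\xi\in M_n^{(d)}(R)$, the class $c_n^{\Cyc}(\xi)$ is torsion if and only if $\logBK\xi_\ell=0$ for all $\ell\nmid\Delta$. The kernel of $c_n^{\Cyc}$ on $M_n^{(d)}(R)$ is finite for every $d$ in the following cases:
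\begin{enumerate}
\item $n=1$;
\item $n$ lies outside a finite set depending only on $R$;
\item $K=\Q$ and some regular prime does not divide $\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $c_n^{\Cyc}(\xi)$ is torsion, apply Theorem~\ref{t:kernel} to a multiple of $\xi$. Conversely, if all the $\xi_\ell$ are torsion, then they are all killed by $w_n$, and so is $c_n^{\Cyc}(\xi)$.

For finiteness, fix $\ell\nmid\Delta$, regular in case (3). It suffices to show that a class $\xi$ with $\xi_\ell=0$ is torsion. For $n=1$, this holds because a unit with vanishing $\ell$-adic logarithm is a root of unity. For $n\ge2$ we use a classical argument (compare \cite{Sch}). Let $X$ be the Galois group of the maximal unramified abelian pro-$\ell$ extension of $K(\mu_{\ell^\infty})$. The restriction of $\xi$ to $K(\mu_{\ell^\infty})$ is a Galois-equivariant homomorphism $X\to\Z_\ell(n)$, and restriction has finite kernel. By Iwasawa's theorem, $X\otimes_{\Z_\ell}\Q_\ell$ has finite dimension, so a nonzero such homomorphism exists for only finitely many $n$. In case (3), $X=0$. See \cite[Chapter~13]{Was} for both facts.
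\end{proof}

\begin{remark}
Fix $d\ge2$. For each $\ell\nmid\Delta$, the regulator $c_1^{\Cyc}$ is defined on $\cO_K^\times\otimes\Z_\ell$ through the factor of $\widehat M_1(R)$ at $\ell$. By Theorem~\ref{t:kernel}, its kernel there is finite if and only if Leopoldt's conjecture holds for $K$ at $\ell$.
\end{remark}

\end{document}
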